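\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\hs}{\hat{\sigma}}
\newcommand{\ot}{\otimes}
\newcommand{\inv}{^{-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
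\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title[Prime Divisors of Weakly Integral Modular Categories]{On the Prime Divisors of Weakly Integral Modular Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a prime $p$ divides the dimension of an integral modular category of rank $r$, then either the category is pointed of rank $p$, or $r\ge 2p$. This settles two conjectures of Alekseyev, Bruns, Palcoux and Petrov. More generally, for $p\ge5$ we describe the weakly integral modular categories of rank less than $2p$ whose dimension is divisible by $p$: that dimension is $p$, $4p$, $8p$, $12p$ or $16p$. The main step is a categorical version of a theorem of Brauer. If $p^2$ divides the dimension and fewer than $2(p-1)$ simple objects have a twist of order divisible by $p$, then exactly $2p$ simple objects have squared dimension prime to $p$. The proof combines the support cycles of the Galois action with an integrality property of the representation of $\SL(2,\Z)$, which holds for every modular category.
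\end{abstract}

\maketitle

\section{Introduction}

The \textbf{rank} of a modular category $\mcC$ over $\C$ is the number of its simple objects up to isomorphism. This article concerns the size of the primes that can divide $\dim\mcC$ when the rank is given. We call $\mcC$ \textbf{integral} if its simple objects have integer Frobenius-Perron dimensions, and \textbf{weakly integral} if the squares of these dimensions are integers.

Bounds on these primes are a basic input to the classification by rank \cite{BGNPRW,NRW,ABPP}. In any modular category of rank $r$, a prime $p$ dividing the norm of the dimension satisfies $p\le 2r+1$ (see \cite{ABPP}), and the cases of equality are classified in \cite{NWZ}. For integral categories, Alekseyev, Bruns, Palcoux and Petrov conjectured that $p\le r$, and that $p\le r/2$ unless the category is pointed \cite[Conjectures 9.8 and 9.11]{ABPP}. They verified the first conjecture for $r\le 21$, the second for $r\le 15$, and both for the Drinfeld centers $\mcZ(\Rep G)$ of finite groups. In arbitrary rank they obtained $p\le 2r-5$ when the unit is the only invertible object. Further low-rank cases are excluded in \cite{DP}. We prove both conjectures.

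Three families of categories occur in the statements.
\begin{enumerate}
\item A modular category is \textbf{pointed} if its simple objects form a group under $\ot$, and \textbf{cyclic} if this group is cyclic.
\item An \textbf{Ising} category has three simple objects, of dimensions $1,1,\sqrt2$.
\item A \textbf{metaplectic} category has the fusion rules of $SO(M)_2$ with $M$ odd. Its dimension is $4M$ and its rank is $(M+7)/2$, so neither conjecture extends verbatim to weakly integral categories.
\end{enumerate}

Our main results are the following.

\begin{theorem}\label{t:integral}
Let $\mcC$ be an integral modular category of rank $r$, and let $p$ be a prime dividing $\dim\mcC$. Then either $\mcC$ is cyclic of rank $p$, or $r\ge 2p$.
\end{theorem}

\begin{theorem}\label{t:weak}
Let $\mcC$ be a weakly integral modular category of rank $r$, and let $p$ be an odd prime dividing $\dim\mcC$ with $r<2p$. Then $p^2\nmid\dim\mcC$. If $p\ge5$, one of the following holds:
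\begin{enumerate}
\item[(a)] $\mcC$ is cyclic of rank $p$.
\item[(b)] $\mcC$ is not integral, and it has a Tannakian subcategory $\Rep(\Z_2)$ whose centralizer de-equivariantizes to $\mcP\boxtimes\mcE$, where $\mcP$ is cyclic of rank $p$ and $\mcE$ is Ising or pointed of rank at most $3$.
\end{enumerate}
In case \textup{(b)} we have $\dim\mcC\in\{4p,8p,12p,16p\}$ and $r\ge(p+7)/2$, with equality only if $\mcC$ is metaplectic.
\end{theorem}

Both are deduced from a structure theorem with no hypothesis on the rank. Call a simple object \textbf{$p$-singular} if $p$ divides the order of its twist, and \textbf{$p$-regular} otherwise. Weakly integral categories always carry their canonical positive spherical structure.

\begin{theorem}\label{t:brauer}
Let $\mcC$ be a weakly integral modular category and $p\ge5$ a prime with $p^2\mid\dim\mcC$. Suppose that $\mcC$ has fewer than $2(p-1)$ simple objects that are $p$-singular. Then:
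\begin{enumerate}
\item[(i)] $p^3\nmid\dim\mcC$.
\item[(ii)] There are exactly $p-1$ such objects. They have dimension $\sqrt{\dim\mcC}/p$, and their twists are the distinct primitive $p$-th roots of unity.
\item[(iii)] Exactly $2p$ simple objects $X$ satisfy $p\nmid\dim(X)^2$, namely the $p$-singular ones and $p+1$ objects of twist $1$. All of them satisfy $\dim(X)^2\equiv1\pmod p$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypotheses of Theorem \ref{t:brauer} hold for $\mcZ(\Rep G)$ when $G$ has a self-centralizing Sylow subgroup of order $p$ whose generators are all conjugate, for instance $G=S_p$. One recovers Brauer's result \cite{Br} that such a group has exactly $p$ irreducible characters of degree prime to $p$, all of degree $\pm1$ modulo $p$. The threshold $2(p-1)$ is sharp for every $p\ge 5$, as it is attained by $G=\mathrm{PSL}(2,p)$. We do not claim that $2p$ is the best rank bound for non-pointed categories, and we do not address the finer Question 9.14 of \cite{ABPP} on non-solvable categories.
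\end{remark}

Our starting point is the method of \emph{support cycles} of Bruillard, Galindo, Ng, Plavnik, Rowell and Wang \cite[Section 4]{BGNPRW}. A Galois automorphism which moves only the $p$-parts of roots of unity permutes the $p$-singular objects in long cycles. When there are few such cycles, comparing the twist equation with its Galois conjugate constrains $\dim\mcC$. A variant of their argument disposes of the case in which $p$ divides $\dim\mcC$ to an odd power. For even powers we decompose the representation of $\SL(2,\Z)$, in the spirit of \cite{NRWW}, and find a single Steinberg representation of $\SL(2,\F_p)$.

Three further arguments then take the place of Brauer's modular characters. The first is an integrality statement (Proposition \ref{p:integrality}), whose proof refines the congruence for Frobenius-Schur indicators behind the Cauchy theorems of \cite{KSZ,BNRW}. The second is a computation of a second indicator, modelled on the counting of involutions in finite groups \cite{BF}. The third is the determinant argument of Vafa and Anderson-Moore \cite{Va,AM}, applied to the one-holed torus. Our use of it was prompted by congruences for commutator equations in finite groups, such as Chen's \cite{Ch}.

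\section{Preliminaries}

We fix notation and state the published results on which the proofs depend. We write $\Q_n$ for the $n$-th cyclotomic field and $v_p$ for the $p$-adic valuation on $\Q$. An algebraic number is \textbf{$p$-integral} if it is integral at every prime above $p$.

\subsection{Modular Data}
Let $\mcC$ be a modular category, with the conventions of \cite[Section 3.1]{BK}. Its simple objects are $V_i$, $i\in\Irr(\mcC)$, with $V_0$ the unit. Their dimensions, twists and fusion coefficients are $d_i$, $\theta_i$ and $N_{ij}^k$. Let $(S,T)$ be the unnormalized modular data, $D=\sqrt{\dim\mcC}>0$ and $p_\pm=\sum_i d_i^2\theta_i^{\pm1}$. Choose a cube root $\gamma$ of $p_+/D$ and put $s=S/D$ and $t=T/\gamma=\diag(t_i)$. Then $s$ is symmetric and unitary, $s^2$ is the permutation matrix of $i\mapsto i^*$, and
$$
\rho:\quad \fs=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\mapsto s,\qquad \ft=\begin{pmatrix}1&1\\0&1\end{pmatrix}\mapsto t
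$$
is a unitary representation of $\SL(2,\Z)$. We will use the \textbf{twist equation} and the \textbf{balancing equation}:
\begin{equation}\label{eq:twist}
sts=t\inv st\inv,\qquad S_{ij}\theta_i\theta_j=\sum_kN_{i^*j}^kd_k\theta_k .
\end{equation}

We let $\rho$ act on the commutative algebra $\mcK=K_0(\mcC)\ot\C$. The classes $e_i=[V_i]$ form an orthonormal basis for an inner product which is linear in the first variable, and $x_i$ denotes the $i$-th coordinate of $x\in\mcK$. Let $N_x$ be multiplication by $x$, and $N_k=N_{e_k}$. By the Verlinde formula, the characters of $\mcK$ are given by the algebraic integers $\phi_j(e_k)=s_{jk}/s_{j0}$, and
\begin{equation}\label{eq:verlinde}
s\inv N_ks=\diag\big(\overline{\phi_j(e_k)}\big)_{j}.
\end{equation}
Thus the operators $N_x$ are exactly the conjugates $s\Delta s\inv$ of diagonal matrices $\Delta$.

\subsection{Galois Group Action}
Let $n=\ord(t)$. By \cite[Theorem II]{DLN}, $\ord(T)$ divides $n$, and $\rho$ factors through $\SL(2,\Z_n)$ and has entries in $\Q_n$. Moreover, if $\sigma\in\Gal(\Q_n/\Q)$ raises $n$-th roots of unity to the power $a$, then
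$$G_\sigma:=\sigma(s)s\inv=\rho\big(\diag(a,a\inv)\big)$$
is a signed permutation matrix. Writing $G_\sigma e_{\hs(i)}=\epsilon_\sigma(i)e_i$, one has
\begin{equation}\label{eq:galois}
\sigma(s_{ij})=\epsilon_\sigma(i)s_{\hs(i)j},\qquad \sigma^2(t_i)=t_{\hs(i)} .
\end{equation}

Let $q$ be a prime and $n=q^am$ with $q\nmid m$. Since $\SL(2,\Z_n)=\SL(2,\Z_{q^a})\times\SL(2,\Z_m)$, we can write $\rho(h)=\rho_q(h)\rho_{q'}(h)$, where the representations $\rho_q$ and $\rho_{q'}$ come from the two factors and have commuting images. We denote the images of $\fs,\ft$ under them by $s_q,t_q$ and $s_{q'},t_{q'}$. The diagonal matrices $t_q$ and $t_{q'}$ are the $q$-part and the prime-to-$q$ part of $t$.

\subsection{Frobenius-Schur Indicators}\label{s:indicators}
For $M\ge1$ define a linear map $\psi_M:\mcK\to\mcK$ by
\begin{equation}\label{eq:psi}
\psi_M(x)=s\,t^MN_x\,t^{-M}s\inv e_0 .
\end{equation}
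Ng and Schauenburg \cite[Sections 2, 5 and 8]{NS} construct a rotation operator on $\Hom(V_i,V_k^{\ot M})$ whose $M$-th power is the scalar $\theta_i\inv$. By their generalized Bantay formula, its trace is
$$
\sum_{a,b}s_{ia}s_{0b}N_{ab}^k(\theta_a/\theta_b)^M=\psi_M(e_k)_i .
$$
In particular $\psi_1=T\inv$. The number $\psi_2(e_k)_0$ is the second indicator of $V_k$, which is $\pm1$ if $V_k$ is self-dual.

\subsection{The One-Holed Torus}
The object $H=\bigoplus_jV_j\ot V_j^*$ has automorphisms $S_H$ and $T_H$, with $T_H$ acting on $V_j\ot V_j^*$ by $\theta_j$, such that $(S_HT_H)^3=\gamma^3S_H^2$ and $S_H^4=\theta_H\inv$ \cite[Section 3.1]{BK}. They act on $\Hom(V_k,H)$, which has dimension $\sum_jN_{kj}^j=\Tr N_k$. Taking determinants and eliminating $\det S_H$ gives
\begin{equation}\label{eq:genus1}
\prod_j t_j^{\,12N_{kj}^j}=\theta_k^{\,\Tr N_k}.
\end{equation}

\subsection{The Steinberg Representation}
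Let $p\ge5$ be a prime and $\zeta=e^{2\pi i/p}$. The permutation representation of $\SL(2,\F_p)$ on $\F_p\cup\{\infty\}$ is the sum of the trivial representation and the irreducible \textbf{Steinberg representation} $\St$, on which $\fs^2$ acts trivially. In terms of the point masses $\delta_x$, an orthonormal basis of $\St$ is
$$
u=\frac{p\,\delta_\infty-\sum_{x\in\F_p}\delta_x}{\sqrt{p(p+1)}},\qquad w_a=\frac1{\sqrt p}\sum_{x\in\F_p}\zeta^{-ax}\delta_x\quad(a\in\F_p^\times).
$$
The vector $u$ is fixed by the upper triangular matrices, and $\ft w_a=\zeta^aw_a$. From $\fs\delta_x=\delta_{-1/x}$ we get
\begin{equation}\label{eq:steinberg}
\fs u=-\frac1pu+\frac{\sqrt{p+1}}p\sum_bw_b,\qquad
\fs w_a=\frac{\sqrt{p+1}}pu+\frac1p\sum_b\Kl(ab)w_b ,
\end{equation}
where $\Kl(x)=\sum_{y\in\F_p^\times}\zeta^{xy+1/y}$ is the Kloosterman sum. Note that $\Kl(0)=-1$ and $\sum_{x\ne0}\Kl(x)=1$.

\subsection{Weakly Integral Categories}\label{s:facts}
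A weakly integral modular category $\mcC$ has a spherical structure for which the $d_j$ are the Frobenius-Perron dimensions \cite[Propositions 8.23 and 8.24]{ENO}. Passing to it changes neither the rank nor $\dim\mcC$. We need the following facts.
\begin{enumerate}
\item[(W1)] Each $f_j:=\dim\mcC/d_j^2=s_{0j}^{-2}$ is a positive integer \cite{EG}.
\item[(W2)] $(p_+/p_-)^8=1$ \cite{DLN}. Hence $\gamma^{48}=1$, and $t_j$ and $\theta_j$ have the same $p$-part for $p\ge5$.
\item[(W3)] $\dim\mcC$ and $\ord(T)$ have the same prime divisors \cite{BNRW}.
\item[(W4)] If $v_p(\dim\mcC)=1$ and $p\nmid d_j^2$ for all $j$, then $\mcC\cong\mcP\boxtimes\mcE$ with $\mcP$ cyclic of rank $p$ and $\mcE$ modular \cite[Section 1]{BP}.
\item[(W5)] If $\rank\mcC\le7$, or if $\dim\mcC=4p$ with $p$ an odd prime, then $\mcC$ is a Deligne product of pointed, Ising and metaplectic categories. If $\mcC$ is integral and $\rank\mcC\le7$, then $\mcC$ is pointed \cite{BGNPRW}.
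\end{enumerate}

\section{General Technical Results}

The first subsection holds for every modular category. In the second we specialize to weakly integral ones.

\subsection{Integrality of the modular representation}

\begin{prop}\label{p:integrality}
Let $\mcC$ be a modular category and $q$ a prime. For every $h\in\SL(2,\Z)$, the entries of $\rho_{q'}(h)$ are $q$-integral. In particular, so are the entries of $\rho_p(h)$ for every prime $p\neq q$.
\end{prop}

\begin{proof}
Let $\mcO$ be the valuation ring of $\Q_n$ at a prime above $q$, with maximal ideal $\fq$, and put $\Lambda=K_0(\mcC)\ot\mcO$. Write $n=q^am$ with $q\nmid m$. Choose a power $Q>1$ of $|\mcO/\fq|$ with $q^a\mid Q$ and $Q\equiv1\pmod m$. Then $t^Q=t_{q'}$, and $c^Q\equiv c\pmod\fq$ for all $c\in\mcO$.

We claim that
\begin{equation}\label{eq:frob}
x^Q\equiv x\pmod{\fq\Lambda}\quad\text{whenever $x\in\Lambda$ and $N_x$ commutes with $t_q$.}
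\end{equation}
Let $\mu$ be an eigenvalue of the rotation operator on $\Hom(V_i,V_k^{\ot Q})$, so that $\mu^Q=\theta_i\inv$. Modulo a prime above $\fq$ we have $(\mu\theta_i)^Q\equiv1$, and hence $\mu\theta_i\equiv1$. Summing over the eigenvalues gives $\theta_i\psi_Q(e_k)_i\equiv\dim\Hom(V_i,V_k^{\ot Q})\pmod\fq$, that is, $T\psi_Q(e_k)\equiv e_k^Q$. Since $\Lambda/\fq\Lambda$ is commutative of characteristic $q$, it follows that
$$T\psi_Q(x)\equiv\sum_kx_ke_k^Q\equiv x^Q\pmod{\fq\Lambda}\qquad\text{for all }x\in\Lambda .$$
If $N_x$ commutes with $t_q$, then $t^QN_xt^{-Q}=tN_xt\inv$, and so $T\psi_Q(x)=T\psi_1(x)=x$. This proves \eqref{eq:frob}.

Now let $\Pi$ be the projection onto an eigenspace of $t_{q'}$. It is diagonal, so $s\Pi s\inv=N_y$ for an idempotent $y=s\Pi s\inv e_0$ with coordinates in $\Q_n$. The operator $N_y$ is a polynomial in $st_{q'}s\inv=\rho_{q'}(\fs\ft\fs\inv)$, so it commutes with $t_q$. If $y\notin\Lambda$, there is $c\in\fq$ such that $x=cy$ lies in $\Lambda\setminus\fq\Lambda$. But then $x^Q=c^{Q-1}x\in\fq\Lambda$, contradicting \eqref{eq:frob}. Therefore $N_y$ has entries in $\mcO$.

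It follows that $\rho_{q'}(\fs\ft\fs\inv)$ has entries in $\mcO$, as does $\rho_{q'}(\ft)$. The elements $\ft$ and $\fs\ft\fs\inv$ generate $\SL(2,\Z)$ and $\rho_{q'}$ has finite image, so the first assertion follows. The second holds because the image of $\rho_p$ lies in that of $\rho_{q'}$.
\end{proof}

\subsection{Support cycles}\label{s:support}
From here to the end of Section \ref{s:few}, $\mcC$ is weakly integral and $p\ge5$ is a prime dividing $\dim\mcC$. Then $p\mid n$ by (W3). Let $\kappa_p$ be the number of $p$-singular simple objects. By (W2), the fixed space of $t_p$ is spanned by the $e_j$ with $j$ $p$-regular. We denote by $P$ the orthogonal projection onto it.

Following \cite{BGNPRW}, we fix a \textbf{$p$-automorphism} $\sigma$. This is an automorphism of the union of all cyclotomic fields which fixes the roots of unity of order prime to $p$ and restricts to a generator of $\Gal(\Q_{p^b}/\Q)$ for every $b$. By the evaluation of quadratic Gauss sums,
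\begin{equation}\label{eq:sqrt}
\sigma(\sqrt f)=(-1)^{v_p(f)}\sqrt f\qquad\text{for all integers }f>0 .
\end{equation}
The \textbf{support cycles} are the cycles of $\hs$ containing a $p$-singular label. We put $G=G_\sigma$ and
$$I=\{j\in\Irr(\mcC)\mid v_p(d_j^2)\text{ is even}\}.$$
The next lemma is essentially contained in \cite[Section 4]{BGNPRW}. We include the short proof.

\begin{lemma}\label{l:support}
\begin{enumerate}
\item[(i)] $f_{\hs(j)}=f_j$ and $\epsilon_\sigma(j)=(-1)^{v_p(f_j)}$ for all $j$.
\item[(ii)] A support cycle consists of $p$-singular labels, and its length is a multiple of $(p-1)/2$. If $\kappa_p<2p$, then $v_p(n)=1$.
\item[(iii)] The cycle $C_0$ of $\hs$ containing $0$ has length $l\le2$, and $l=1$ if and only if $I=\Irr(\mcC)$. The object $g=\hs(0)$ is invertible and self-dual, $\theta_g=1$, and
$$S_{gj}=(-1)^{v_p(d_j^2)}d_j,\qquad \theta_{g\ot j}=(-1)^{v_p(d_j^2)}\theta_j .$$
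\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:galois} and \eqref{eq:sqrt}, since $s_{j0}=f_j^{-1/2}>0$.

If the $p$-part of $t_j$ has order $p^b>1$, the orbit of $t_j$ under $\sigma^2$ has length $p^{b-1}(p-1)/2$. By \eqref{eq:galois}, this number divides the length of the cycle of $j$, and all labels in that cycle are $p$-singular. For $b\ge2$ the number is at least $2p$. This proves (ii).

By (i) we have $d_g=1$, so $g$ is invertible and $S_{gj}=\sigma(d_j)=(-1)^{v_p(d_j^2)}d_j$. Distinct labels give distinct characters of $\mcK$. Hence $g=0$ exactly when $I=\Irr(\mcC)$, and $\hs^2(0)=0$ because $\sigma^2$ fixes every $d_j$. The $g$-th row of $S$ is real, so $g$ is self-dual. Finally $t_g=\sigma^2(t_0)=t_0$, and the formula for $\theta_{g\ot j}$ is the balancing equation.
\end{proof}

Set $e=\sum_{j\in C_0}e_j$. Lemma \ref{l:support} shows that
\begin{equation}\label{eq:e}
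te=t_0e,\quad t_pe=e,\quad s^2e=e,\quad Ge=(-1)^{v_p(\dim\mcC)}e,\quad se=l\sum_{j\in I}s_{0j}e_j .
\end{equation}

If $v_p(n)=1$, then $\rho_p$ is a representation of $\SL(2,\F_p)$, and $G=\rho_p(\diag(a,a\inv))$ for a primitive root $a$. The following lemma measures how much of the vector $se$ lies on the support cycles. Compressions of $s$ of this kind are also used by Schopieray \cite{Sc}.

\begin{lemma}\label{l:weight}
Assume $v_p(n)=1$, and let $w\in\mcK$ be fixed by $t_p$.
\begin{enumerate}
\item[(i)] If $Gw=-w$, then $p\,\|Psw\|^2=\|w\|^2$.
\item[(ii)] If $Gw=w$, then $p\,\|Psw\|^2=\|w\|^2+(p-1)\ip{s_pw}{w}$, and $s_p\inv t_p^xs_pw=t_p^{-1/x}s_pw$ for all $x\in\F_p^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\F_p^\times$ we have, in $\SL(2,\F_p)$,
$$\fs\inv\ft^x\fs=\ft^{-1/x}\,\fs\,\diag(-x,-1/x)\,\ft^{-1/x}.$$
Hence $s_p\inv t_p^xs_pw=\eta(x)\,t_p^{-1/x}s_pw$, where $\eta(x)$ is the Legendre symbol $\left(\frac{-x}p\right)$ in case (i), and $\eta(x)=1$ in case (ii). Since $pP=\sum_{x\in\F_p}t_p^x$ and $s\inv t_p^xs=s_p\inv t_p^xs_p$, we obtain
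$$p\,\|Psw\|^2=\|w\|^2+\sum_{x\neq0}\eta(x)\ip{s_pw}{w}.$$
Both statements follow.
\end{proof}

\section{Categories with few $p$-singular objects}\label{s:few}

In this section we prove Theorem \ref{t:brauer}. We keep the notation of Subsection \ref{s:support} and assume that $\kappa_p<2(p-1)$. By Lemma \ref{l:support}(ii),
$$v_p(n)=1\qquad\text{and}\qquad \kappa_p\le 3(p-1)/2 .$$

\subsection{$v_p(\dim\mcC)$ odd}
We combine the comparison of Galois conjugates from \cite[Section 4.3]{BGNPRW} with an Egyptian fraction, as in \cite{BR}.

\begin{prop}\label{p:odd}
If $v_p(\dim\mcC)$ is odd, then $v_p(\dim\mcC)=1$.
\end{prop}

\begin{proof}
Let $I_1$ be the set of $p$-singular labels in $I$. By \eqref{eq:e} and Lemma \ref{l:weight}(i),
$$l^2\sum_{j\in I_1}\frac1{f_j}=\|se\|^2-\|Pse\|^2=l\,\frac{p-1}p .$$
The set $I_1$ is a union of support cycles, and $v_p(f_j)$ is odd for $j\in I$. So we can split $I_1$ into at most three sets of size $(p-1)/2$, on the $i$-th of which $f_j$ takes a constant value $pa_i$, with $a_i$ a positive integer. The equation becomes $\sum_i1/a_i=2/l\in\{1,2\}$. Up to order, its solutions with at most three terms are
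$$(1),\quad(2,2),\quad(2,3,6),\quad(2,4,4),\quad(3,3,3),\quad(1,1),\quad(1,2,2).$$
As $p\ge5$, the number $p/f_j$ is $p$-integral for every $j\in I_1$.

By \eqref{eq:e} and the twist equation, $\ip{tse}{se}=\ip{stse}{e}=t_0^{-2}\ip{se}{e}$. After division by $l^2$, this reads
$$\sum_{j\in I}\frac{t_j}{f_j}=\frac{t_0^{-2}}D .$$
The automorphism $\sigma$ fixes $t_j$ for $p$-regular $j$, and $\sigma(D)=-D$. Subtracting from the equation its image under $\sigma$, we get
$$\sum_{j\in I_1}\frac{t_j-\sigma(t_j)}{f_j}=\frac{2t_0^{-2}}D .$$
Thus $p/D$ is $p$-integral, and so $v_p(\dim\mcC)\le2$.
\end{proof}

\subsection{$v_p(\dim\mcC)$ even}
Assume now that $v_p(\dim\mcC)$ is even. Let $R$ be the ring of $p$-integral elements of $\Q_n$. It is stable under complex conjugation, and the elements of $\pm1+pR$ are units of $R$. Let $W_0\subset\mcK$ be the space of vectors fixed by $\rho_p$.

\begin{lemma}\label{l:steinberg}
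The Steinberg representation occurs exactly once in $\rho_p$, on a subspace $W$. Moreover $l=1$, and $e_0$ lies in $W_0\oplus W$ but not in $W_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:e}, $e$ is fixed by the upper triangular subgroup of $\SL(2,\F_p)$, so it generates a quotient of $\C\oplus\St$. Suppose $e\in W_0$. Then $se=s_{p'}e$ has coordinates in $R$ by Proposition \ref{p:integrality}. This is impossible, because $(se)_0=l/D$ and $p\mid D^2$. Hence $\St$ occurs in $\rho_p$.

The number of eigenvalues of $t_p$ different from $1$, with multiplicity, is $\kappa_p$. Each copy of $\St$ accounts for $p-1$ of them, so there is a single copy $W$, and $e\in W_0\oplus W$. Every non-trivial irreducible representation accounts for at least $(p-1)/2$ of them, since the conjugates of $\ft$ generate $\SL(2,\F_p)$ and include $\ft^{x^2}$ for all $x\neq0$. Therefore $W'=(W_0\oplus W)^\perp$ is zero or irreducible. By Schur's lemma, $\rho_{p'}$ preserves $W_0$, $W$ and $W'$, and acts by scalars on the last two.

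Suppose $l=2$, and put $w=e_0-e_g$. Then $t_pw=w$ and $Gw=-w$. Every $t_p$-fixed vector in $W_0\oplus W$ is fixed by $G$, so $w\in W'$. Hence $sw=2\sum_{j\notin I}s_{0j}e_j$ lies in $W'$, and is an eigenvector of $t_{p'}$. But for $j\notin I$ we have $g\ot j\notin I$ and $t_{g\ot j}=-t_j$, a contradiction. So $l=1$ and $e=e_0$.
\end{proof}

Let $\chi$ be the character by which $\rho_{p'}$ acts on $W$, and put $\lambda=\chi(\fs)$. We identify $W$ isometrically with $\St$. The component of $e_0$ in $W$ is a non-zero multiple of $u$. After rescaling the identification by a phase, it is $u_0u$, where the coordinate $u_0$ of $u$ is positive. By \eqref{eq:steinberg},
\begin{equation}\label{eq:z}
z:=s_pe_0-e_0=u_0\Big(-\frac{p+1}p\,u+\frac{\sqrt{p+1}}p\sum_aw_a\Big).
\end{equation}
Since $z\in W$, for every $h\in\SL(2,\Z)$ we have
\begin{equation}\label{eq:split}
s_p\rho_{p'}(h)e_0=\rho_{p'}(h)e_0+\chi(h)z,\qquad\text{and in particular}\qquad se_0=s_{p'}e_0+\lambda z .
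\end{equation}
Here $\rho_{p'}(h)e_0$ has coordinates in $R$ by Proposition \ref{p:integrality}. It is fixed by $t_p$, so it is supported on $p$-regular labels.

\begin{lemma}\label{l:ppower}
If $j$ is $p$-singular, then $f_j$ is a power of $p^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:split}, $s_{j0}=\lambda z_j=\lambda(s_p)_{j0}$. By Proposition \ref{p:integrality}, $1/f_j=s_{j0}^2$ is $q$-integral for every prime $q\ne p$. So $f_j$ is a power of $p$. The exponent is even because $l=1$ and $v_p(\dim\mcC)$ is even.
\end{proof}

Each $\zeta^a$ with $a\ne0$ is an eigenvalue of $t_p$ on $W$. As $\kappa_p<2(p-1)$, one of them is a simple eigenvalue of $t_p$ on $\mcK$. Let $e_k$ be the corresponding basis vector. It is a multiple of some $w_a$, and $V_k$ is self-dual because $\theta_{k^*}=\theta_k$. Since $s^2$ fixes $e_k$ and acts on $W$ by $\lambda^2$, we have $\lambda=\pm1$. Define
$$c=u/u_0,\qquad J=\{j\mid c_j\neq0\},\qquad \tau=\sqrt{f_k}/p .$$
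The set $J$ consists of $p$-regular labels, and $c_0=1$.

\begin{lemma}\label{l:column}
The numbers $c_j$ and $\tau$ are integers, $\tau$ is a power of $p$, and $\sum_jc_j^2=(p+1)\tau^2$. For $p$-regular $j$ we have $s_{jk}=c_j/(p\tau)$, and
\begin{enumerate}
\item[(i)] if $j\notin J$, then $s_{0j}\in R$ and $\phi_j(e_k)=0$;
\item[(ii)] if $j\in J$, then $p\tau^2s_{0j}/c_j\in-\lambda+pR$ and $\phi_j(e_k)\in\tau(-\lambda+pR)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a basis vector $e_i$ lies in $W$, then $Pse_i$ is a multiple of $u$. Hence $\phi_i(e_j)=s_{ji}/s_{0i}=c_j$ for all $p$-regular $j$. This applies to $i=k$, so the $c_j$ are algebraic integers and $s_{jk}=c_js_{0k}=c_j/(p\tau)$. It also applies to every Galois conjugate of the label $k$, because the signed permutation matrices of the Galois action lie in the image of $\rho$ and so preserve $W$. By \eqref{eq:galois}, the $c_j$ are fixed by $\Gal(\Q_n/\Q)$, and so they are integers.

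By \eqref{eq:steinberg}, $\|Pse_k\|^2=(p+1)/p^2$. This gives $\|c\|^2=(p+1)\tau^2$. Since $\|c\|\ge1$ we have $f_k\ne1$, so $\tau$ is one of $1,p,p^2,\dots$ by Lemma \ref{l:ppower}.

Now $u_0^2=\|c\|^{-2}$, so \eqref{eq:z} and \eqref{eq:split} give, for $p$-regular $j$,
$$s_{0j}\in-\frac{\lambda c_j}{p\tau^2}+R .$$
This proves (i). If $c_j\neq0$, then $|c_j|\le\tau\sqrt{p+1}<p\tau^2$, and therefore $p\tau^2/c_j\in pR$. Multiplying by this number gives the first assertion of (ii). The second follows from $\phi_j(e_k)=s_{jk}/s_{0j}=\tau\,(p\tau^2s_{0j}/c_j)\inv$.
\end{proof}

Next we use the second indicator of $V_k$ to determine $\tau$.

\begin{lemma}\label{l:tau}
$\tau=1$.
\end{lemma}

\begin{proof}
As $V_k$ is self-dual, $\Phi=s\inv N_ks$ is the real diagonal matrix with entries $\phi_j(e_k)$. Note that $\Phi se_0=se_k$. Put $h=\fs\inv\ft^{-2}\fs$. By \eqref{eq:psi} and $s\inv e_0=se_0$,
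$$\pm1=\psi_2(e_k)_0=\ip{N_kt^{-2}se_0}{t^{-2}se_0}=\ip{\Phi\rho(h)e_0}{\rho(h)e_0}.$$
By Lemma \ref{l:weight}(ii), $\rho(h)e_0$ is the image of $x=s_p\rho_{p'}(h)e_0$ under a power of $t_p$. Since $t_p$ is unitary and commutes with $\Phi$, we get $\ip{\Phi x}{x}=\pm1$.

Let $\alpha=\lambda\chi(h)$, a root of unity in $\Q_n$. By \eqref{eq:split},
$$x=\alpha\,se_0+y,\qquad\text{where}\quad y=\rho_{p'}(h)e_0-\alpha\,s_{p'}e_0 .$$
The vector $y$ has coordinates in $R$ and is supported on $p$-regular labels. It lies in $W_0\oplus W$, and its component in $W$ is $(\chi(h)-\alpha\lambda)u_0u=0$. So $y\in W_0$. The vector $\Phi se_0=se_k\in W$ is therefore orthogonal to $y$, and it is also orthogonal to $se_0$. Consequently
$$\pm1=\ip{\Phi x}{x}=\ip{\Phi y}{y}=\sum_{j\in J}\phi_j(e_k)\,|y_j|^2 .$$
By Lemma \ref{l:column} the right side lies in $\tau R$. Hence $\tau=1$.
\end{proof}

\begin{lemma}\label{l:structure}
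We have $v_p(\dim\mcC)=2$ and $\kappa_p=p-1$. The $p$-singular labels can be written as $k_a$, $a\in\F_p^\times$, so that $\theta_{k_a}=\zeta^a$ and
\begin{equation}\label{eq:entries}
s_{k_ak_b}=\lambda\Kl(ab)/p,\qquad s_{jk_a}=c_j/p\quad\text{for $p$-regular }j .
\end{equation}
Moreover $\theta_j=1$ for all $j\in J$.
\end{lemma}

\begin{proof}
Lemma \ref{l:column}(ii) with $j=0$ shows that $p/D\in-\lambda+pR$, so $v_p(\dim\mcC)=2$. As $f_j$ divides $\dim\mcC$, Lemma \ref{l:ppower} gives $f_j\le p^2$ for every $p$-singular $j$.

Let $a\neq0$. We have $u_0\sqrt{p+1}=1$, so by \eqref{eq:z} and \eqref{eq:split} the component of $se_0$ in the $\zeta^a$-eigenspace of $t_p$ is $\lambda w_a/p$. It is also $\sum_jf_j^{-1/2}e_j$, summed over the basis vectors in that eigenspace. Comparing norms, we see that the sum has a single term $j=k_a$, with $f_{k_a}=p^2$ and $e_{k_a}=\lambda w_a$. Since $s$ acts on $W$ as $\lambda\fs$, the formulas \eqref{eq:entries} follow from \eqref{eq:steinberg}.

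Finally, $t_{p'}$ acts on $W$ by a scalar. This scalar is $t_0$, because $c\in W$ and $c_0\ne0$. Applying this to $c$ and to $e_{k_a}$ gives the stated twists.
\end{proof}

So far we know that $\sum_jc_j^2=p+1$, which bounds $|J|$ only from above. The one-holed torus supplies the lower bound.

\begin{prop}\label{p:count}
$|J|=p+1$, and $c_j=\pm1$ for all $j\in J$.
\end{prop}

\begin{proof}
By Lemma \ref{l:structure} we may take $k=k_1$. Then Lemma \ref{l:column} and \eqref{eq:entries} give
\begin{equation}\label{eq:trace}
\Tr N_k=\sum_{j\in J}\phi_j(e_k)+\lambda\sum_{b\ne0}\Kl(b)\equiv\lambda\,(1-|J|)\pmod p .
\end{equation}
On the other hand, the $p$-part of \eqref{eq:genus1} reads
\begin{equation}\label{eq:det}
\Tr N_k\equiv12\sum_{b\ne0}b\,N_{k\,k_b}^{k_b}\pmod p .
\end{equation}

We compute the right side. By the Verlinde formula and \eqref{eq:entries},
$$N_{k\,k_b}^{k_b}=\sum_js_{jk_b}^2\,\phi_j(e_k)=A+\frac\lambda{p^2}\sum_{x\in\F_p}\Kl(x)\Kl(bx)^2,$$
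where $A$ does not depend on $b$. It collects the $p$-regular $j$ and compensates for the term $x=0$. Using $\Kl(bx)=\sum_{y\ne0}\zeta^{xy+b/y}$, we find
$$\sum_{x\in\F_p}\Kl(x)\Kl(bx)^2=p\sum\zeta^{1/y_1+b/y_2+b/y_3},$$
where the last sum runs over $y_1,y_2,y_3\in\F_p^\times$ with $y_1+y_2+y_3=0$. Write $(y_1,y_2,y_3)=y\,(1,-\xi,\xi-1)$ with $y\neq0$ and $\xi\ne0,1$. The exponent becomes
$$\frac1y\Big(1-\frac b{\xi(1-\xi)}\Big).$$
So the sum over $y$ is $p-1$ if $\xi(1-\xi)=b$, and $-1$ otherwise. Let $m_b$ be the number of $\xi\in\F_p$ with $\xi(1-\xi)=b$. Then
$$\sum_{x\in\F_p}\Kl(x)\Kl(bx)^2=p^2m_b-p(p-2),\qquad\text{and so}\qquad N_{k\,k_b}^{k_b}=A'+\lambda m_b ,$$
with $A'$ an integer independent of $b$. For $p\ge5$, the elements of $\F_p$ sum to zero, and so do their squares. Hence
$$\sum_{b\ne0}b\,N_{k\,k_b}^{k_b}\equiv A'\sum_{b\neq0}b+\lambda\sum_{\xi\in\F_p}\xi(1-\xi)\equiv0\pmod p .$$

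By \eqref{eq:trace} and \eqref{eq:det}, $|J|\equiv1\pmod p$. The $c_j$ with $j\in J$ are non-zero integers whose squares sum to $p+1$, and $c_0=1$. Thus $2\le|J|\le p+1$. We conclude that $|J|=p+1$ and that every $c_j$ with $j\in J$ is $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:brauer}]
By Proposition \ref{p:odd}, $v_p(\dim\mcC)$ is even. Parts (i) and (ii) are then contained in Lemma \ref{l:structure}, since $d_{k_a}=Ds_{0k_a}=D/p$.

By Lemma \ref{l:column}(ii) with $\tau=1$, we have $d_{k_a}=D/p\equiv-\lambda$, and $d_j=s_{0j}/s_{00}\equiv c_j$ for $j\in J$, modulo $pR$. By Proposition \ref{p:count} these are $2p$ objects, and their squared dimensions are congruent to $1$ modulo $p$. The objects in $J$ have twist $1$ by Lemma \ref{l:structure}. For every other label $j$, Lemma \ref{l:column}(i) gives $p\nmid f_j$, so $p^2\mid d_j^2$. This proves (iii).
\end{proof}

\section{Weakly integral modular categories of rank less than $2p$}

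We now deduce Theorems \ref{t:weak} and \ref{t:integral}, keeping the notation of Subsection \ref{s:support}.

\begin{prop}\label{p:square}
Let $\mcC$ be a weakly integral modular category and $p$ an odd prime with $p^2\mid\dim\mcC$. Then $\rank\mcC\ge2p$.
\end{prop}

\begin{proof}
By (W5), a weakly integral modular category of rank at most $5$ is pointed, Ising, or metaplectic of dimension $12$. Its dimension is not divisible by $9$, which settles the case $p=3$.

Let $p\ge5$ and suppose $\rank\mcC<2p$. Theorem \ref{t:brauer}(iii) forces $\kappa_p\ge2p-2$. So $\kappa_p=2p-2$, and $0$ is the only $p$-regular label. By Lemma \ref{l:support}, $v_p(n)=1$ and $l=1$. Also $\|Pse_0\|^2=1/\dim\mcC$. If $v_p(\dim\mcC)$ were odd, Lemma \ref{l:weight}(i) would give $\dim\mcC=p$. Hence it is even.

Put $\beta=\ip{s_pe_0}{e_0}$. The vector $s_{p'}e_0$ is fixed by $t_p$, so it is a multiple of $e_0$, and therefore $|\beta|=1/D$. By Lemma \ref{l:weight}(ii), $\beta$ is real and $p\beta^2=1+(p-1)\beta$. The roots of this equation are $1$ and $-1/p$, so $\dim\mcC=p^2$. Each $d_j^2$ is then a proper divisor of $p^2$, and its $p$-adic valuation is even because $l=1$. Thus $\mcC$ is pointed of rank $p^2>2p$, a contradiction.
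\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weak}]
Proposition \ref{p:square} gives $v_p(\dim\mcC)=1$. Let $p\ge5$. By (W1), $I$ is the set of $j$ with $p\nmid d_j^2$. If $I=\Irr(\mcC)$, then (W4) gives $\mcC\cong\mcP\boxtimes\mcE$ with $\mcP$ cyclic of rank $p$. Since $r<2p$, the factor $\mcE$ is trivial, and (a) holds.

Suppose $I\neq\Irr(\mcC)$, so that $\mcC$ is not integral. By Lemma \ref{l:support}(iii), $g$ has order $2$, dimension $1$ and twist $1$. It therefore generates a Tannakian subcategory $\Rep(\Z_2)$. The simple objects of its centralizer are those with $S_{gj}=d_j$, that is, those labelled by $I$.

The de-equivariantization $\mcD$ of this centralizer is modular of dimension $\dim\mcC/4$. The image in $\mcD$ of each $V_j$ with $j\in I$ is simple, or a sum of two simple objects of dimension $d_j/2$. These summands have twist $\theta_j$, and every simple object of $\mcD$ is such a summand \cite{Bru,DGNO}. Thus (W4) applies to $\mcD$, and $\mcD\cong\mcP\boxtimes\mcE$ with $\mcP$ cyclic of rank $p$ and $p\nmid\dim\mcE$.

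By (W3), all simple objects of $\mcE$ are $p$-regular, whereas the $p-1$ non-trivial simple objects of $\mcP$ are $p$-singular. So $(p-1)\rank\mcE$ simple objects of $\mcD$ are $p$-singular, and $I$ contains at least half that many $p$-singular labels. In addition, $\mcC$ has the $p$-regular labels $0$ and $g$, and two labels $j$ and $g\ot j$ outside $I$, which are distinct because their twists are opposite. Hence
$$r\ge\frac{p-1}2\rank\mcE+4 .$$
It follows that $\rank\mcE\le3$. By (W5), $\mcE$ is pointed or Ising, and (b) holds. In particular $\dim\mcC=4p\dim\mcE$ with $\dim\mcE\in\{1,2,3,4\}$.

The same inequality gives $r\ge(p+7)/2$. If equality holds, then $\mcE$ is trivial and $\dim\mcC=4p$. Since $p\mid d_j^2$ for some $j$, one of the factors of $\mcC$ provided by (W5) is metaplectic of dimension divisible by $4p$. That factor is all of $\mcC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:integral}]
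Suppose $r<2p$. If $p\ge5$, case (b) of Theorem \ref{t:weak} is excluded by integrality, so $\mcC$ is cyclic of rank $p$. If $p\le3$, then $r\le5$, and $\mcC$ is pointed by (W5). Then $p$ divides $\dim\mcC=r$, so $r=p$ and $\mcC$ is again cyclic.
\end{proof}

\end{document}
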